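\documentclass[letterpaper,10pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\fR}{\mathbb{R}}
\newcommand{\fZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\vol}{vol}

\title{Rozansky--Witten-type invariants of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isomonodromy foliation of a family of character varieties is a symplectic Lie pair.
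We prove that its Rozansky--Witten-type weight system is the weight system of the structure Lie algebra, multiplied by tautological classes of the moduli space of curves, and that for closed surfaces the graph cohomology classes of higher valence contribute zero.
This determines the homomorphisms from graph cohomology to the cohomology of moduli spaces of curves introduced by Kontsevich in 1997.
It also shows that every coefficient of the quantum invariants of links, and of the perturbative invariants of integral homology spheres, is a characteristic number of a foliation on a closed manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{RW}, Rozansky and Witten found that the curvature of a hyper-K\"ahler manifold can take the place of the structure constants of a Lie algebra in the Feynman diagrams of Chern--Simons theory.

Either kind of data gives a weight system, and hence finite-type invariants, by composition with the Kontsevich integral \cite{BN} or the LMO invariant \cite{LMO}.
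From Lie algebras one obtains in this way the quantum invariants.
On the geometric side, Kapranov \cite{Kap} reduced the construction to the Atiyah class.
Kontsevich \cite{Kon} extended it to transversely symplectic foliations and to all of graph cohomology.
Voglaire and Xu \cite{VX} then defined it for every symplectic Lie pair, using the Atiyah classes of \cite{CSX}.

What these weight systems are outside the holomorphic case has remained unclear.
They take values in Lie algebroid cohomology, from which, as noted in \cite{VX}, one cannot in general extract numbers.
Kontsevich singled out one natural family of examples \cite[Sec.~5.1]{Kon}.
The mapping class group acts symplectically on the moduli spaces of flat connections on a surface, so that compact Lie groups label homomorphisms from graph cohomology to the cohomology of the moduli spaces of curves.
To our knowledge, these homomorphisms have not been computed.
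A related question, raised by Roberts and Sawon \cite[Sec.~4]{RS} for hyper-K\"ahler manifolds, is whether the weight systems of Lie algebras are themselves Rozansky--Witten invariants.
The known ways of placing the two constructions in a common framework use supermanifolds \cite{Kon,QZ} or tensor categories \cite{RWi}.

In the present paper we carry out the computation, and find that Kontsevich's examples answer the second question in the setting of foliations.
Let $w$ be the weight system of the isomonodromy foliation with semisimple structure Lie algebra $\g$, and let $W_\g$ be the weight system of $\g$.
For closed surfaces we prove that
\begin{equation}\label{eq:intro}
 w(\gamma)=(-1)^{k+1}\,W_\g(\gamma)\,\kappa_k,
 \qquad
 w(D)=W_\g(D)\,(-\psi)^k .
\end{equation}
Here $\gamma$ is a connected trivalent diagram and $D$ a chord diagram, both of order $k$, while $\kappa_k$ is the Miller--Morita--Mumford class and $\psi$ is the cotangent class at a marked point.
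Theorem~\ref{thm:main} gives the formula in the presence of punctures with holonomy of finite order.
Theorem~\ref{thm:higher} shows that, for closed surfaces, all the remaining connected graph cohomology is sent to zero.
Thus the link invariants of these Lie pairs are the Reshetikhin--Turaev invariants at $q=e^{-\psi}$.
For compact groups we obtain closed foliated manifolds whose numerical invariants are exactly the weights $W_\g$ (Theorem~\ref{thm:numbers}).
We do not decide whether closed manifolds can also give weight systems which do not come from Lie algebras.

The proof of \eqref{eq:intro} replaces the inverse of the symplectic form by the class of the diagonal of the surface.
This idea is due, for untwisted coefficients, to Kawazumi and Morita \cite{KM}, who used it to express contractions of the Johnson homomorphism in terms of the classes $\kappa_k$.
The proof of Theorem~\ref{thm:higher} uses tree-level effective actions as in \cite{CM,Cos}, and a count of holomorphic differentials in the spirit of the vanishing lemma of \cite{KonDQ}.

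Section~\ref{sec:prelim} sets up notation.
The Lie pairs are constructed in Section~\ref{sec:pairs}, and their Atiyah classes are described in Section~\ref{sec:atiyah}.
Section~\ref{sec:weights} contains the main theorems and their consequences.

\section{Preliminaries}\label{sec:prelim}

A \textbf{Jacobi diagram} on $\ell\geq0$ oriented circles is a finite graph whose vertices are either trivalent and cyclically oriented, or univalent and placed on the circles.
The univalent vertices are called \textbf{legs}.
The \textbf{order} $k$ of a diagram is half its number of vertices.
A diagram with $n$ trivalent vertices then has $n+k$ edges.
Trivalent diagrams are those with $\ell=0$, and chord diagrams those with $n=0$.
Our links are framed, so the 1T relation is not imposed.

Let $\g$ be a Lie algebra with an invariant non-degenerate symmetric form $\langle\cdot,\cdot\rangle$ and Casimir element $t\in\g\otimes\g$, and let $V_1,\dots,V_\ell$ be finite-dimensional $\g$-modules.
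The weight $W_\g(D)$ of a diagram is computed as follows \cite{BN}.
Place $f=\langle[\cdot,\cdot],\cdot\rangle$ at the trivalent vertices, $t$ on the edges and the actions at the legs, then contract and take traces along the circles.

The Lie pairs in this paper are of the form $(TM,F)$, where $F$ is a foliation of $M$.
We write $\nu=TM/F$.
An \textbf{$F$-module} is a vector bundle $E$ with a flat connection along $F$, and $(\Omega(F;E),d)$ is its leafwise de Rham complex, with cohomology $H(F;E)$.
Extend the connection of $E$ to all of $TM$.
The curvature vanishes on $\Lambda^2F$, so its contraction with normal vectors is a leafwise 1-form.
The class of this form is the \textbf{Atiyah class} $\alpha_E\in H^1(F;\nu^*\otimes\End E)$.

We give the sections of $\nu$ degree one and use the Koszul sign rule, as in \cite{RWi}.
Put $[u,v]=\alpha_\nu(u)v$.
By \cite[Sec.~2.5.5]{CSX}, this is a Lie bracket in cohomology, and every $F$-module is a module for it:
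\begin{equation}\label{eq:stu}
 \alpha_E([u,v])=[\alpha_E(u),\alpha_E(v)] .
\end{equation}
This is an identity in $H^2(F;\nu^*\otimes\nu^*\otimes\End E)$, and later formulas involving normal vectors are to be read in the same way.
A primitive for the difference of the two sides is built from a choice of connections, so the identity also holds on orbifolds.

A \textbf{symplectic structure} on $(TM,F)$ is a closed 2-form $\omega$ on $M$ with kernel $F$.
With our grading it is a graded symmetric form on $\nu$.
Its inverse $\omega^{-1}=\sum\xi_i\otimes\xi^i$ is characterized by $\sum\xi_i\,\omega(\xi^i,u)=u$.
Given $F$-modules $E_1,\dots,E_\ell$, the \textbf{Rozansky--Witten-type weight}
\[
 w(D)\in H^{2k}(F)
\]
is defined by the same contraction as $W_\g(D)$, with $\omega([\cdot,\cdot],\cdot)$ in place of $f$, $\omega^{-1}$ in place of $t$, and the classes $\alpha_{E_j}$ in place of the actions.
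This is the weight system of \cite{VX}, before deframing and up to the convention for the sign of $\omega$, which contributes $(-1)^k$.

For a bundle $p$ of closed oriented surfaces, let $e$ be the Euler class of the vertical tangent bundle.
Given sections $x_i$, we put
\[
 \mu_k=p_*(e^{k+1})=(-1)^{k+1}\kappa_k,\qquad \varepsilon_i=x_i^*e=-\psi_i .
\]
The same symbols denote the restrictions of these classes to leafwise cohomology.

\section{Isomonodromic Lie pairs}\label{sec:pairs}

From now on, $G$ is a Lie group whose Lie algebra $\g$ is semisimple and carries a $G$-invariant non-degenerate symmetric form.

Let $(M,F)$ be a foliated manifold.
Let $p:|Y|\to M$ be a bundle of closed connected oriented surfaces, with disjoint sections $x_1,\dots,x_r$, $r\geq0$, labelled by integers $m_i\geq2$.
Identify a neighbourhood of $x_i$ with a disc bundle in a Hermitian line bundle, and take $z\mapsto z^{m_i}$ as an orbifold chart.
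We call these the \textbf{cone charts}, and denote the resulting orbifold by $Y$.
Forms, bundles and integrals on $Y$ are understood in the orbifold sense.

Write $Y^n$ for the $n$-th fibre power of $Y$ over $M$, and $F_n$ for the preimage of $F$ in $Y^n$.
The normal bundle of $F_n$ is the pull-back of $\nu$.
Integration along the fibres is a cochain map $p_*$ from $\Omega(F_n)$ to $\Omega(F)$ of degree $-2n$.

Let $P\to Y$ be a principal $G$-bundle with a flat connection along $F_1$, and let $\G$ be its adjoint bundle.
Extend the connection to $TY$, with curvature $R$.
Contracting $R$ with normal vectors gives a cocycle
\[
 a\in\Omega^1(F_1;p^*\nu^*\otimes\G).
\]
The bundle associated to a representation $\varrho$ of $G$ has Atiyah class $\varrho(a)$.

\begin{defn}
The bundle $P$ is a \textbf{regular isomonodromic family} over $(M,F)$ if, for every fibre $\Sigma$ of $Y$, we have $H^0(\Sigma;\G)=0$ and the map $u\mapsto[a(u)|_\Sigma]$ is an isomorphism from the corresponding fibre of $\nu$ to $H^1(\Sigma;\G)$.
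\end{defn}

By Poincar\'e duality, $H^2(\Sigma;\G)$ then vanishes as well.
The local group at $x_i$ acts on $P$ through an element $c_i\in G$ of finite order, whose conjugacy class is locally constant on $M$.
We denote by $\fl_i\subset\g$ the subalgebra fixed by $c_i$.
The metric restricts to a non-degenerate form on $\fl_i$.

\begin{prop}
For a regular isomonodromic family, the Atiyah--Bott--Goldman form
\begin{equation}\label{eq:omega}
 \omega(u,v)=p_*\langle a(u),a(v)\rangle
\end{equation}
is a symplectic structure on $(TM,F)$.
\end{prop}

\begin{proof}
The 2-form $p_*\langle R\wedge R\rangle$ on $M$ is closed.
Since $R$ vanishes on the fibres, its value on $(u,v)$ is a fixed non-zero multiple of $\int_\Sigma\langle\iota_uR\wedge\iota_vR\rangle$.
This is zero if $u\in F$, and it is \eqref{eq:omega} on $\nu$.
It is non-degenerate on $\nu$ by Poincar\'e duality.
\end{proof}

\subsection{Representation varieties}\label{ssec:rep}

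Let $C\to B$ be a bundle of surfaces of genus $g\geq2$ over a connected manifold, with disjoint sections $x_0,\dots,x_r$, of which $x_1,\dots,x_r$ are cone points.
The group $\pi_1(B)$ acts on the orbifold fundamental group $\pi$ of the fibre, based at $x_0$.

Let $\mathcal R\subset\Hom(\pi,G)$ be an open set, invariant under $G$ and $\pi_1(B)$, of representations which fix no non-zero vector of $\g$.
As $H^2(\pi;\g)=0$, it is a manifold with tangent spaces $Z^1(\pi;\g)$.
The group $G$ acts on it locally freely, and the tangent spaces to the orbits are $B^1(\pi;\g)$ \cite{Gol}.
Put
\[
 M=(\widetilde B\times\mathcal R)/\pi_1(B),
\]
and let $F$ be spanned by the directions of $\widetilde B$ and of the $G$-orbits.

Let $Y$ be the pull-back of $C$ to $M$, and let $\widehat C\to\widetilde B$ be the bundle of universal orbifold covers of the fibres.
Set
\[
 P=(\widehat C\times\mathcal R\times G)/(\pi\rtimes\pi_1(B)).
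\]
Here $\sigma\in\pi$ acts by $(y,\rho,h)\mapsto(\sigma y,\rho,\rho(\sigma)h)$, and $\pi_1(B)$ acts on the first two factors.
The directions of $\widehat C$ and of the $G$-action $(y,\rho,h)\mapsto(y,s\rho s^{-1},sh)$, $s\in G$, define a flat connection along $F_1$.
Up to sign, $a$ induces the usual identification of $\nu$ with $H^1(\pi;\g)$.
Hence $P$ is a regular isomonodromic family.

\subsection{Compact examples}\label{ssec:compact}

\begin{prop}\label{prop:compact}
Let $K$ be a compact connected semisimple Lie group.
There is an element $c\in K$ of finite order $m$ with the following property.
For a surface with one cone point of order $m$, the set $\mathcal R$ of all representations $\pi\to K$ with holonomy conjugate to $c$ at that point is non-empty and compact, and none of its elements fixes a non-zero vector of $\fk$.
\end{prop}

\begin{proof}
Fix a maximal torus $T$.
The centralizers $L$ of the non-zero vectors in its Lie algebra are connected and finite in number.
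Each $T\cap[L,L]$ is a proper closed subgroup of $T$.
Choose $c\in T$ of finite order outside the union of these subgroups, which is invariant under the Weyl group.

The set $\mathcal R$ is closed and open in the compact space $\Hom(\pi,K)$.
It is non-empty because every element of $K$ is a commutator.
Suppose that $\rho\in\mathcal R$ fixes a non-zero vector, with centralizer $L$.
The holonomy $c'$ at the cone point is a product of commutators in $L$.
Choose a maximal torus of $L$ containing $c'$, and conjugate it to $T$.
Then a Weyl conjugate of $c$ lies in one of the subgroups $T\cap[L,L]$, a contradiction.
\end{proof}

For $SU(N)$ one may take for $c$ a generator of the centre.
The quotient
\[
 \N=\Big\{(A_i,B_i)\in SU(N)^{2g}\ \Big|\ \prod_i[A_i,B_i]=c\Big\}\Big/PU(N)
\]
is then a closed symplectic manifold \cite{AB}.
The mapping class group $\Gamma_g^1$ of a surface with one marked point acts on it symplectically.
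Since $PU(N)$ acts freely, there is a universal flat $PU(N)$-bundle, and it extends over the marked point because $c$ is central.
Thus, for any surface bundle with a section over $B$, the flat bundle $M=(\widetilde B\times\N)/\pi_1(B)$, with its horizontal foliation, carries a regular isomonodromic family without cone points.
These are the compact smooth cases of Kontsevich's example.

\section{Atiyah classes}\label{sec:atiyah}

Fix a regular isomonodromic family.
We express the two tensors which enter the definition of $w$ in terms of $\g$.

\subsection{The bracket}

\begin{lem}\label{lem:vertex}
In $H^1(F;(\nu^*)^{\otimes3})$ we have
\[
 \omega([u,v],u')=p_*\,f\big(a(u),a(v),a(u')\big).
\]
\end{lem}

\begin{proof}
Pulling back a connection shows that the Atiyah class of the pair $(TY,F_1)$ is $p^*\alpha_\nu$.
Apply \eqref{eq:stu} on $Y$ to the module $\G$.
This gives $\ad a([u,v])=\ad[a(u),a(v)]$ in cohomology.
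Since $\g$ is semisimple, orthogonal projection for the trace form is a $G$-equivariant left inverse of $\ad:\g\to\End\g$.
Therefore
\[
 a([u,v])=[a(u),a(v)]
\]
in $H^2(F_1;p^*(\nu^*\otimes\nu^*)\otimes\G)$.
Pair both sides with $a(u')$ and apply $p_*$.
By the projection formula and \eqref{eq:omega}, the left-hand side becomes $\omega([u,v],u')$.
\end{proof}

\subsection{The Casimir element}\label{ssec:casimir}

Consider the cocycle
\[
 \Pi=\sum_i a(\xi_i)\boxtimes a(\xi^i)\ \in\ \Omega^2(F_2;\G\boxtimes\G).
\]
We compare it with a form supported near the diagonal.

Choose a fibrewise metric on $Y$ which is Euclidean in the cone charts.
Scaling it by a function on $M$, we may assume that every ball of radius one is embedded or is contained in a cone chart.
Give the vertical tangent bundle $T$ a metric connection which, in the cone charts, is pulled back from $M$.
Let $U$ be the Thom form of $T$ obtained by the Chern--Weil construction from an $SO(2)$-equivariant Thom form on $\fC$ with small support.

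Near the zero section, the map
\begin{equation}\label{eq:exp}
 T\to Y^2,\qquad (y,v)\mapsto\big(\exp_y(-v/2),\exp_y(v/2)\big)
\end{equation}
is a local diffeomorphism of orbifolds.
Parallel transport along the fibres extends $t$ to a leafwise flat section of the pull-back of $\G\boxtimes\G$.
Let $\Delta_\G\in\Omega^2(F_2;\G\boxtimes\G)$ be the cocycle obtained by summing $Ut$ over the local branches of \eqref{eq:exp}.

Away from the cone points there is only one branch.
In a cone chart of order $m$, trivialize $\G$ by fibrewise parallel transport, and let $\varphi\in\fZ/m$ act on the chart by rotations and on $\g$ by the corresponding power of $\Ad c_i$.
Then
\begin{equation}\label{eq:cone}
 \Delta_\G(z,z')=\sum_{\varphi\in\fZ/m}U(\varphi z'-z)\,(1\otimes\varphi^{-1})t .
\end{equation}
The same construction with constant scalar coefficients gives a closed form $\Delta$ on $Y^2$.
It represents the class of the diagonal of $|Y|^2$, since it is supported near the diagonal and has integral one over the fibres of a projection.

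\begin{lem}\label{lem:edge}
The cocycles $\Pi$ and $\Delta_\G$ are cohomologous.
\end{lem}

\begin{proof}
Filter $\Omega(F_2;\G\boxtimes\G)$ by the degree along $F$.
The graded differential is the twisted de Rham differential of the fibres $\Sigma\times\Sigma$.
By the K\"unneth formula, its cohomology is $H^1(\Sigma;\G)^{\otimes2}$, which is concentrated in degree two and has constant rank.
By Hodge theory with parameters, the first page of the spectral sequence consists of the single row $\Omega(F;\nu\otimes\nu)$.
So a class in $H^2(F_2;\G\boxtimes\G)$ is determined by its restrictions to the fibres.

By Poincar\'e duality, such a restriction is determined by the endomorphism of $H^1(\Sigma;\G)$ of which it is the integral kernel.
For $\Pi$ this endomorphism is the identity, by \eqref{eq:omega} and the definition of $\omega^{-1}$.
For $\Delta_\G$ it is also the identity, by the Thom isomorphism.
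\end{proof}

\section{Weight systems}\label{sec:weights}

\subsection{Trivalent and chord diagrams}

To treat diagrams with legs, fix a section $x_0$ of $Y$ disjoint from the cone points, and representations $V_1,\dots,V_\ell$ of $G$.
We use the $F$-modules $E_j=x_0^*(P\times_GV_j)$.
Both $w$ and $W_\g$ are multiplicative with respect to adjoining a component without legs.
The following theorem therefore determines $w$ on all Jacobi diagrams.

\begin{thm}\label{thm:main}
Consider a regular isomonodromic family over a connected foliated manifold $(M,F)$.
\begin{enumerate}
\item If $\gamma$ is a connected trivalent diagram of order $k$, then
\[
 w(\gamma)=W_\g(\gamma)\,\mu_k+\sum_{i=1}^r\big(W_{\fl_i}(\gamma)-W_\g(\gamma)\big)\,\varepsilon_i^k .
\]
\item If $D$ is a Jacobi diagram of order $k$ in which every component has a leg, then
\[
 w(D)=W_\g(D)\,\varepsilon_0^k .
\]
\end{enumerate}
\end{thm}

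\begin{proof}
Let $D$ be a diagram of either kind, with $n$ trivalent vertices.
We may assume that no edge is a loop, since otherwise both sides vanish by antisymmetry.

\medskip\noindent\textbf{Step 1.}
We write $w(D)$ as an integral over $Y^n$.

Each vertex $v$ defines a map $y_v:Y^n\to Y$.
It is the corresponding projection if $v$ is trivalent, and $x_0\circ p$ if $v$ is a leg.
By Lemma~\ref{lem:vertex}, the class placed at a trivalent vertex is $p_*f(a,a,a)$.
The class placed at a leg on the $j$-th circle is the action of $x_0^*a$ on $E_j$.
Thus each half-edge carries one copy of $a$.

By Fubini's theorem, the product of these classes is a push-forward from $Y^n$.
No signs occur, as the fibres have even dimension.
Contracting an edge from $v$ to $v'$ with $\omega^{-1}$ turns its two copies of $a$ into $(y_v,y_{v'})^*\Pi$.
By Lemma~\ref{lem:edge}, we may replace $\Pi$ by $\Delta_\G$.
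Hence
\[
 w(D)=[p_*I],
\]
where $I$ is obtained by placing $\Delta_\G$ on the edges and contracting with $f$ and the actions.
We take the support of $U$ as small as is needed for $D$.

Let $I_0$ be the product of the scalar forms $(y_v,y_{v'})^*\Delta$ over all edges.
On the support of $I$, the vertices of each component are close to one another.
Away from the cone points, the corresponding fibres of $P$ are identified consistently by parallel transport in a disc, so that
\begin{equation}\label{eq:local}
 I=W_\g(D)\,I_0 .
\end{equation}

\medskip\noindent\textbf{Step 2.}
We compute $p_*I_0$.

This is a computation in the ordinary cohomology of $|Y|^n$, where the diagonal restricts to itself as $e$.
In case (2), choose $n$ edges which form a forest joining each trivalent vertex to a leg.
The corresponding diagonals meet transversally in the locus where all vertices are at $x_0$.
Each of the remaining $k$ edges contributes $\varepsilon_0$, so $[p_*I_0]=\varepsilon_0^k$.
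In this case $I$ is supported near $x_0$, and \eqref{eq:local} holds everywhere.
This proves (2).

In case (1), the $n-1$ edges of a spanning tree cut out the small diagonal transversally.
Each of the remaining $k+1$ edges contributes $e$, so $[p_*I_0]=\mu_k$.

\medskip\noindent\textbf{Step 3.}
We compute the contribution of a cone point in case (1).

Let the cone point be $x_i$, of order $m$.
Number and orient the edges, so that edge $j$ goes from $j^-$ to $j^+$.
For $\varphi\in(\fZ/m)^{n+k}$, let $W(\gamma,\varphi)$ be the weight computed with $(1\otimes\varphi_j^{-1})t$ on edge $j$.
By \eqref{eq:cone}, in the cone chart
\begin{equation}\label{eq:difference}
 I-W_\g(\gamma)I_0=\sum_\varphi\big(W(\gamma,\varphi)-W_\g(\gamma)\big)\prod_jU(\varphi_jz_{j^+}-z_{j^-}).
\end{equation}
If $\varphi$ is a coboundary on $\gamma$, then $W(\gamma,\varphi)=W_\g(\gamma)$, because $f$ and $t$ are invariant.

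Otherwise, the linear map $z\mapsto(\varphi_jz_{j^+}-z_{j^-})_j$ from $\fC^n$ to $\fC^{n+k}$ is injective.
Indeed, $\gamma$ is connected, so a non-zero vector in the kernel would exhibit $\varphi$ as a coboundary.
The product in \eqref{eq:difference} is then supported near the origin.
It is the Chern--Weil image of a closed compactly supported $SO(2)$-equivariant form on $\fC^n$, whose value at the origin is $\tau^{n+k}$, where $\tau$ is the equivariant Euler class of $\fC$.
By the localization formula, its integral is $\tau^k$.
The Chern--Weil image of $\tau$ represents $\varepsilon_i/m$.

Integration over the orbifold introduces a factor $m^{-n}$.
So \eqref{eq:difference} contributes
\[
 m^{-n}\Big(\frac{\varepsilon_i}{m}\Big)^{k}\sum_\varphi\big(W(\gamma,\varphi)-W_\g(\gamma)\big).
\]
The average of $(1\otimes\varphi_j^{-1})t$ over $\varphi_j\in\fZ/m$ is the Casimir element of $\fl_i$.
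Hence the sum equals $m^{n+k}(W_{\fl_i}(\gamma)-W_\g(\gamma))$.
Together with Step~2, this proves (1).
\end{proof}

\subsection{Graphs of higher valence}

We recall Kontsevich's classes \cite{Kon}.
The \textbf{graph complex} is spanned by connected graphs whose vertices are at least trivalent, oriented by an ordering of the vertices and directions of the edges.
Its differential splits vertices.
In each loop order, its top cohomology is the space of connected trivalent diagrams modulo the AS and IHX relations.

The formal transversals to $F$ form a bundle of pointed formal symplectic discs over $M$, flat along $F$.
Identify it symplectically with the formal neighbourhood of the zero section in $\nu$, inducing the identity on tangent spaces.
The flat connection becomes $d+\{H,\cdot\}$, where
\[
 H\in\Omega^1\Big(F;\prod_{n\geq3}S^n\nu^*\Big),\qquad dH+\tfrac12\{H,H\}=0 .
\]
Place the Taylor coefficients of $H$ at the vertices of a graph and $\omega^{-1}$ on its edges.
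This defines a cochain map $c$ from the graph complex to $\Omega(F)$, whose effect on cohomology does not depend on the identification.
The cubic term of $H$ represents the Atiyah class up to sign, so $c$ agrees with $w$ on trivalent graphs.

\begin{thm}\label{thm:higher}
Consider a regular isomonodromic family without cone points.
Let $\gamma$ be a graph cocycle in which every graph has a vertex of valence at least four.
Then $c(\gamma)$ vanishes in $H(F)$.
\end{thm}

\begin{proof}
It suffices to prove this with complex coefficients.
The space $\mathcal E=\Omega(F_1;\G)\otimes\fC$ is a differential graded Lie algebra over $\Omega(F)$, with the invariant pairing $p_*\langle\cdot,\cdot\rangle$.

By a \textbf{parametrix} we mean an $\Omega(F)$-linear operator $h$ of degree $-1$ on $\mathcal E$, given by a smooth family of continuous operators on the forms of the fibres.
We require that $h$ be graded self-adjoint, and that $1-[d,h]$ have a smooth kernel $K_h\in\Omega^2(F_2;\G\boxtimes\G)$.

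\medskip\noindent\textbf{Step 1.}
We attach to every parametrix a cochain map $c_h$, and show that its effect on cohomology does not depend on $h$.
This step does not use regularity.

For $n\geq3$, define an $n$-linear form $S_n$ on $\mathcal E$ as the sum over all trivalent trees with $n$ numbered leaves.
The bracket is placed at the vertices and $h$ on the inner edges, and the result is closed up with the pairing.
By invariance and self-adjointness, it does not matter where the pairing is applied.

Applying $d$ to $S_n$ replaces one inner edge at a time by $[d,h]=1-K_h$.
The terms containing $1$ cancel in threes, by the Jacobi identity.
The others consist of two trees joined by $K_h$.
Now place $S_n$ at the $n$-valent vertices of a graph and $K_h$ on its edges.
This makes sense because $K_h$ is smooth and the $S_n$ are continuous.
As $K_h$ is closed, the formula for $dS_n$ says that we obtain a cochain map $c_h$ from the graph complex to $\Omega(F)\otimes\fC$.

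Let $h_0$ and $h_1$ be two parametrices, with smoothing remainders $K_0$ and $K_1$.
We have
\[
 [d,h_0h_1]=h_1-h_0-K_0h_1+h_0K_1 .
\]
So $J=\frac12(h_0h_1-h_1h_0)$ is self-adjoint, and $[d,J]-(h_1-h_0)$ has a smooth kernel.
It follows that $(1-s)h_0+sh_1+ds\,J$ is a parametrix over $M\times[0,1]$, for the foliation $F\times T[0,1]$.
Integration over $s$ gives a homotopy from $c_{h_0}$ to $c_{h_1}$.

\medskip\noindent\textbf{Step 2.}
We show that $c_h=c$ for a suitable parametrix.

Choose fibrewise metrics on $Y$, and a Euclidean metric on $\G$ compatible with $\langle\cdot,\cdot\rangle$.
Hodge theory gives a self-adjoint contraction of the twisted de Rham complex of each fibre onto $H^1(\Sigma;\G)\cong\nu$.
The perturbation lemma turns these into an $\Omega(F)$-linear contraction of $\mathcal E$ onto $\Omega(F;\nu)\otimes\fC$, defined over $\fR$.
It consists of an isometric inclusion $i$ and a parametrix $h$, with $h^2=0$, $hi=0$ and $K_h=(i\boxtimes i)(\omega^{-1})$.
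Hence $c_h$ is the contraction with $\omega^{-1}$ of the Taylor coefficients $i^*S_n$ of a formal Hamiltonian $H'$.
For degree reasons, $H'$ is a leafwise 1-form.

We use homotopy transfer for cyclic algebras \cite{Kaj,CM}.
It provides the series
\[
 A(u)=i(u)-\tfrac12h[i(u),i(u)]+\cdots,
\]
a sum over rooted trees, which deforms the connection of $P$ over the formal neighbourhood of zero in $\nu$.
The deformed connection is flat along the foliation spanned by the fibres of $Y$ and the lifts of $F$ defined by $d+\{H',\cdot\}$.
Moreover, the conditions $h^2=0$ and $hi=0$ imply that the Atiyah--Bott--Goldman form of the deformation is the constant form $\omega$.

Over a point of $M$, we now have two formal deformations of the same flat bundle on $\Sigma$.
One is $A$, and the other is parametrized by the formal transversal to $F$.
Since $H^0(\Sigma;\G)=H^2(\Sigma;\G)=0$, there is a universal deformation, without infinitesimal automorphisms, over a formal disc with tangent space $H^1(\Sigma;\G)$ \cite{GM}.
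Both of ours are universal, because they induce isomorphisms on tangent spaces.
Their parameter discs are therefore canonically isomorphic, and the isomorphism depends smoothly on the point of $M$.

This isomorphism is symplectic, as both forms are given by \eqref{eq:omega}.
It also matches the two flat connections along $F$, since each is characterized by keeping the monodromy on $\Sigma$ constant.
Thus we may take $H=H'$, and $c=c_h$.

\medskip\noindent\textbf{Step 3.}
We evaluate $c_h(\gamma)$ for a local parametrix.

Regard $T$ as a Hermitian line bundle with connection, as in Section~\ref{ssec:casimir}, with Euler form $e$.
Let $z$ be the tautological section over its total space, and $Dz$ its covariant derivative.
Fix a cut-off function $\chi(|z|)$ with small support, equal to one near zero, and put
\[
 Q=\chi\,\frac{Dz}{2\pi i\,z},\qquad U'=\chi\,e-d\chi\wedge\frac{Dz}{2\pi i\,z}.
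\]
The form $U'$ is smooth, and $dQ=\delta-U'$, where $\delta$ is the current of the zero section.
Both forms are invariant under $z\mapsto-z$.

For $0<\lambda\leq1$, shrink these forms by the factor $\lambda$ and transport them to $Y^2$ by \eqref{eq:exp}.
Call the results $Q_\lambda$ and $U'_\lambda$.
Then $Q_\lambda t$ is the kernel of a parametrix $h_\lambda$ with remainder $U'_\lambda t$.

For small $\lambda$, the argument leading to \eqref{eq:local} shows that $c_{h_\lambda}(\gamma)$ is the restriction to $F$ of the form
\begin{equation}\label{eq:forest}
 \Phi_\lambda=\sum_{(\Gamma,\Lambda)}n_{\Gamma,\Lambda}\,W_\g(\Gamma)\;
 p_*\Big(\prod_{j\in\Lambda}Q_{\lambda,j}\prod_{j\notin\Lambda}U'_{\lambda,j}\Big)
\end{equation}
on $M$.
The sum is finite.
It runs over the connected trivalent graphs $\Gamma$ with a forest $\Lambda$ whose contraction is a graph occurring in $\gamma$, and the $n_{\Gamma,\Lambda}$ are constants.
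The index $j$ denotes the pull-back along the two ends of an edge.
By the hypothesis on $\gamma$, every forest $\Lambda$ is non-empty.

The form $\Phi_\lambda$ is also the value of $c_{h_\lambda}(\gamma)$ for the foliation $TM$ and the trivial flat bundle $Y\times\g$.
By Step~1, it is closed and its de Rham class does not depend on $\lambda$.
It remains to show that $\Phi_\lambda$ tends to zero, locally uniformly, as $\lambda\to0$.
Then all its periods vanish, so it is exact on $M$, and so is its restriction to $F$.

Fix a term of \eqref{eq:forest}, where $\Gamma$ has $n$ vertices, and extend $\Lambda$ to a rooted spanning tree.
As coordinates on the support of the integrand, use the position $y\in Y$ of the root and vectors $z_1,\dots,z_{n-1}\in T_y$.
These are the displacements along the edges of the tree, divided by $\lambda$ and transported along the tree to $y$.
They range over a bounded set.

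In these coordinates, the map to $T$ attached to each edge is smooth in $\lambda$ up to $\lambda=0$.
At $\lambda=0$ it sends $(y,z_1,\dots,z_{n-1})$ to a fixed linear combination of the $z_i$ in $T_y$.
The only singularities of the integrand are the factors $1/z_j$ with $j\in\Lambda$, which are integrable and involve distinct variables.
By dominated convergence, we may set $\lambda=0$ under the integral.

At $\lambda=0$, each factor $Q$ contains one differential $Dz$ and no $D\bar z$.
Each term of a factor $U'$ contains either one of each or neither.
So every term of the integrand contains $|\Lambda|>0$ more differentials $Dz$ than $D\bar z$.
Integration over $z_1,\dots,z_{n-1}$ requires $n-1$ of each kind, and therefore gives zero.
\end{proof}

\subsection{Numerical invariants}

If $\nu$ has rank $2q$, multiplication by $\omega^q$ maps $H^j(F)$ to $H^{j+2q}(M;\fR)$.
Apply this to a flat bundle whose fibre is a closed symplectic manifold $\N$, and integrate along the fibres against $\omega^q/q!$.
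In this way, a graph cohomology class with $j$ vertices defines a class in $H^j(\Symp(\N)^\delta;\fR)$, where $\delta$ indicates the discrete topology \cite[Sec.~5]{Kon}.
For disjoint unions of graphs, the leafwise classes are multiplied before integration.
Kontsevich's homomorphism is obtained by restricting to the mapping class group.

\begin{cor}\label{cor:kontsevich}
Let $\N$ be the moduli space of Section~\ref{ssec:compact}, and let $\gamma_1,\dots,\gamma_s$ be connected graph cocycles, each homogeneous in loop order and number of vertices.
If they are all trivalent, of orders $k_1,\dots,k_s$, then Kontsevich's homomorphism sends their disjoint union to
\[
 \vol(\N)\prod_{i=1}^sW_{\mathfrak{su}(N)}(\gamma_i)\,\mu_{k_i}\ \in\ H^*(\Gamma_g^1;\fR).
\]
Otherwise it sends it to zero.
Its image is exactly the subalgebra generated by the Miller--Morita--Mumford classes.
In particular, every polynomial in these classes extends from $\Gamma_g^1$ to $\Symp(\N)^\delta$.
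\end{cor}

\begin{proof}
The formula follows from Theorems~\ref{thm:main} and \ref{thm:higher}, because the classes $\mu_k$ are pulled back from the base.
Consider the trivalent diagram of order $k$ made of a circle with $k$ bubbles.
Its weight is $\pm C^k\dim\g$, where $C\neq0$ is the ratio of the Killing form to the metric.
So every monomial in the $\mu_k$ lies in the image.
\end{proof}

We finally realize the weight systems of Lie algebras by numbers.

\begin{thm}\label{thm:numbers}
Let $K$ be a compact connected semisimple Lie group with representations $V_1,\dots,V_\ell$, and let $k\geq1$.
There exist a closed oriented manifold $M$, a symplectic Lie pair $(TM,F,\omega)$ with leaves of dimension $2k+\dim K$, $F$-modules $E_1,\dots,E_\ell$ and a class $\vartheta\in H^{\dim K}(F)$ such that
\[
 \int_M w(D)\wedge\vartheta\wedge\omega^q=W_\fk(D)
\]
for every Jacobi diagram $D$ of order $k$ on $\ell$ circles.

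For $K=SU(N)$ and $\ell=0$, no auxiliary class is needed.
One can take leaves of dimension $2k$, and $\int_Mw(D)\wedge\omega^q$ is then a fixed non-zero multiple of $W_\fk(D)$.
\end{thm}

\begin{proof}
Let $\Gamma_g^2$ be the mapping class group of a surface of genus $g$ with two marked points $x_0$ and $x_1$.
For large $g$, the monomials of degree $2k$ in $\varepsilon_0,\varepsilon_1,\mu_1,\mu_2,\dots$ are linearly independent in $H^{2k}(\Gamma_g^2;\mathbb Q)$ \cite{Mil,Mor,Loo}.
Choose a homology class which takes the value one on the monomials not involving $\varepsilon_1$, and zero on the others.
By Thom's theorem, a non-zero multiple of it is represented by a surface bundle with two sections over a closed connected oriented manifold $B$ of dimension $2k$.

Make $x_1$ a cone point, and apply the construction of Section~\ref{ssec:rep} to the compact manifold $\mathcal R$ of Proposition~\ref{prop:compact}.
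The resulting manifold $M$ is closed.
It is oriented by $B$, $K$ and $\omega$.
The projection from $F$ to $\fk$ along the directions of $B$ is a morphism of Lie algebroids.
Let $\vartheta$ be the pull-back of a volume element of $\fk$, which is closed because $\fk$ is unimodular.
Then $\vartheta\wedge\omega^q$ induces a $\pi_1(B)$-invariant volume form on $\mathcal R$.

By Theorem~\ref{thm:main}, $w(D)$ is pulled back from $B$.
It equals $W_\fk(D)$ times a monomial not involving $\varepsilon_1$, plus multiples of $\varepsilon_1$.
Hence the integral is a fixed non-zero multiple of $W_\fk(D)$, and we rescale $\vartheta$.
For $SU(N)$, use instead the flat bundle with fibre $\N$ over the same base.
\end{proof}

Let $\g$ be simple, with its standard metric.
Write $Z_k$ for the part of order $k$ of the framed Kontsevich integral or of the LMO invariant.
For a framed link $L$, the series $\sum_k\hbar^kW_\g(Z_k(L))$ is the expansion at $q=e^\hbar$ of the Reshetikhin--Turaev invariant \cite{Kas,LM}.
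For an integral homology sphere $X$, the series $\sum_k\hbar^kW_\g(Z_k(X))$ is the perturbative invariant $\tau^\g(X)$ \cite{KLO}.
Since the logarithm of the LMO invariant is a series of connected diagrams, Theorems~\ref{thm:main} and \ref{thm:numbers} give the following.

\begin{cor}
The link invariants of a regular isomonodromic family are the Reshetikhin--Turaev invariants at $q=e^{-\psi_0}$.
In the absence of cone points, its invariant of an integral homology sphere $X$ is
\[
 \exp\Big(\sum_{k\geq1}f_k(X)\,\mu_k\Big),
 \qquad\text{where}\quad
 \log\tau^\g(X)=\sum_{k\geq1}f_k(X)\,\hbar^k .
\]
The coefficient of $\hbar^k$ in the Reshetikhin--Turaev invariant, or in $\tau^\g$, is a characteristic number of a transversely symplectic foliation on a closed manifold.
This foliation depends only on $\g$ and $k$, and not on the link or the homology sphere.
\end{cor}

\begin{thebibliography}{99}

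\bibitem{AB} M.~F. Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{BN} D.~Bar-Natan, On the Vassiliev knot invariants, \emph{Topology} 34 (1995), 423--472.

\bibitem{CM} A.~S. Cattaneo and P.~Mn\"ev, Remarks on Chern--Simons invariants, \emph{Comm. Math. Phys.} 293 (2010), 803--836.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon, and P.~Xu, From Atiyah classes to homotopy Leibniz algebras, \emph{Comm. Math. Phys.} 341 (2016), 309--349. Numbering as cited in \cite{VX}.

\bibitem{Cos} K.~Costello, \emph{Renormalization and effective field theory}, Amer. Math. Soc., 2011.

\bibitem{Gol} W.~M. Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv. Math.} 54 (1984), 200--225.

\bibitem{GM} W.~M. Goldman and J.~J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, \emph{Publ. Math. IH\'ES} 67 (1988), 43--96.

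\bibitem{Kaj} H.~Kajiura, Noncommutative homotopy algebras associated with open strings, \emph{Rev. Math. Phys.} 19 (2007), 1--99.

\bibitem{Kap} M.~Kapranov, Rozansky--Witten invariants via Atiyah classes, \emph{Compositio Math.} 115 (1999), 71--113.

\bibitem{Kas} C.~Kassel, \emph{Quantum groups}, Springer, 1995.

\bibitem{KM} N.~Kawazumi and S.~Morita, The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes, \emph{Math. Res. Lett.} 3 (1996), 629--641.

\bibitem{Kon} M.~Kontsevich, Rozansky--Witten invariants via formal geometry, \emph{Compositio Math.} 115 (1999), 115--127; arXiv:dg-ga/9704009.

\bibitem{KonDQ} M.~Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} 66 (2003), 157--216.

\bibitem{KLO} T.~Kuriya, T.~T.~Q. Le, and T.~Ohtsuki, The perturbative invariants of rational homology 3-spheres can be recovered from the LMO invariant, \emph{J. Topol.} 5 (2012), 458--484.

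\bibitem{LM} T.~T.~Q. Le and J.~Murakami, The universal Vassiliev--Kontsevich invariant for framed oriented links, \emph{Compositio Math.} 102 (1996), 41--64.

\bibitem{LMO} T.~T.~Q. Le, J.~Murakami, and T.~Ohtsuki, On a universal perturbative invariant of 3-manifolds, \emph{Topology} 37 (1998), 539--574.

\bibitem{Loo} E.~Looijenga, Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map, \emph{J. Algebraic Geom.} 5 (1996), 135--150.

\bibitem{Mil} E.~Y. Miller, The homology of the mapping class group, \emph{J. Differential Geom.} 24 (1986), 1--14.

\bibitem{Mor} S.~Morita, Characteristic classes of surface bundles, \emph{Invent. Math.} 90 (1987), 551--577.

\bibitem{QZ} J.~Qiu and M.~Zabzine, Knot weight systems from graded symplectic geometry, arXiv:1110.5234.

\bibitem{RS} J.~Roberts and J.~Sawon, Generalisations of Rozansky--Witten invariants, \emph{Geom. Topol. Monogr.} 4 (2002), 263--279.

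\bibitem{RWi} J.~Roberts and S.~Willerton, On the Rozansky--Witten weight systems, \emph{Algebr. Geom. Topol.} 10 (2010), 1455--1519.

\bibitem{RW} L.~Rozansky and E.~Witten, Hyper-K\"ahler geometry and invariants of three-manifolds, \emph{Selecta Math.} 3 (1997), 401--458.

\bibitem{VX} Y.~Voglaire and P.~Xu, Rozansky--Witten-type invariants from symplectic Lie pairs, \emph{Comm. Math. Phys.} 336 (2015), 217--241.

\end{thebibliography}

\end{document}
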